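\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][]{\par\medbreak\noindent{\bfseries Proof#1. }}{\hfill\fbox{\ }\medbreak}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\pp}{{}^\perp}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}

\title{Guiding center limit of the two-dimensional Vlasov-Poisson-Fokker-Planck equation for rough and ill-prepared initial data}
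\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the two-dimensional Vlasov-Poisson-Fokker-Planck (VPFP) system in a non-uniform external magnetic field of size $1/\eps$. Bostan and Vu derived its guiding center limit for well prepared data and a smooth limit solution. We remove both restrictions. For every fixed initial datum in their existence class, the solutions converge strongly, after an initial layer, to a Maxwellian whose concentration is the unique bounded solution of the limit model. We also obtain convergence rates. For Lipschitz, well prepared data the electric field converges at the optimal rate $\eps$, instead of $\eps^{1/4}$. The proofs are based on $L^p$ estimates which are uniform in $\eps$ and on a hypocoercive estimate for the initial layer.
\end{abstract}

\paragraph{Keywords:} Vlasov-Poisson-Fokker-Planck equations, Guiding center approximation, Yudovich solutions, Initial layer.

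\paragraph{AMS classification:} 35Q83, 35Q84, 35B25, 82D10

\section{Introduction}

Let $f^\eps=f^\eps(t,x,v)$, $(x,v)\in\R^2\times\R^2$, be the density of particles of mass $m$ and charge $q$ moving in a plane orthogonal to a magnetic field of amplitude $B(x)/\eps$. The particles feel their own electric field and undergo Fokker-Planck collisions, with relaxation time $\tau$ and velocity diffusion $\sigma$. They drift across the field lines over times of order $1/\eps$. On this time scale, the VPFP system studied in \cite{BV} reads
\begin{align}
&\eps\partial_tf^\eps+v\cdot\nabla_xf^\eps+\Big(E^\eps+\frac{b(x)}{\eps}\pp v\Big)\cdot\nabla_vf^\eps=\Div_v(\nabla_vf^\eps+vf^\eps),\qquad f^\eps(0)=f^\eps_\ini,\label{VFP}\\
&E^\eps=E[n^\eps],\qquad n^\eps=n[f^\eps],\qquad E[n]=\frac{x}{2\pi|x|^2}*(n-D).\label{Poisson}
\end{align}
Here $\pp v=(v_2,-v_1)$, $b=\tau qB/m$, $D$ is a given background, and we write $n[g]=\int g\dd v$, $j[g]=\int vg\dd v$. The other constants have been scaled out by taking $\tau$, $\sqrt\sigma$, $\tau\sqrt\sigma$ and $\epsilon_0m/(q\tau)^2$ as units of time, velocity, length and concentration, $\epsilon_0$ being the permittivity. The letters $m,q,\tau$ are free from now on. We always assume
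\[
b\in C^2_b(\R^2),\quad \inf b>0,\qquad D\in L^1\cap L^\infty(\R^2),\quad |x|D\in L^1(\R^2),
\]
and we set $a=1/b$. As $\eps\searrow0$, one expects that $f^\eps$ approaches $n(t,x)M(v)$, where $M(v)=(2\pi)^{-1}e^{-|v|^2/2}$ and
\begin{equation}\label{Lim}
\partial_tn+\Div(nU[n])=0,\qquad U[n]=a\,\pp E[n]+\pp\nabla a,\qquad n(0)=n_\ini.
\end{equation}
The two terms of $U[n]$ are the electric cross field drift and the magnetic gradient drift. For constant $b$ and $D=0$, \eqref{Lim} is the Euler equation for the vorticity $n$.

Let us review what is known. Without collisions and for a uniform field, the Euler equation was derived by Golse and Saint-Raymond \cite{GSR}, Brenier \cite{Bre}, Saint-Raymond \cite{SR} and Miot \cite{Miot}. Filbet and Rodrigues \cite{FR} treat non-uniform fields when the electric field is given or smoothed. In the quasineutral regime, Ben-Porat, Iacobelli and Rege \cite{BIR} reach Yudovich solutions, for well prepared data and short times. With collisions, Herda and Rodrigues \cite{HR} justify a three-dimensional version of the limit when the electric field is given.

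The closest work is that of Bostan and Vu \cite{BV}; related models are studied in \cite{BV3,Vu}. Theorem 1.1 of \cite{BV} states that $f^\eps\to nM$ in $L^\infty(0,T;L^1)$ and $E^\eps\to E[n]$ in $L^\infty(0,T;L^2)$ under two main conditions. First, the data are well prepared: $f^\eps_\ini$ is close to $n_\ini M$ in relative entropy. Second, the limit is smooth: $n_\ini\in W^{1,1}\cap W^{1,\infty}$, $D\in W^{1,1}\cap W^{2,\infty}$ and $b\in C^3_b$. The proof estimates a modulated energy and gives the rate $\eps^{1/4}$ for both convergences. It uses bounds on the derivatives of $\ln n$ up to order two \cite[Lemma 5.8]{BV}, so it does not allow vacuum. We are not aware of a result on \eqref{VFP}--\eqref{Poisson} which dispenses with either condition.

To state our results, we denote by $\|\cdot\|_q$ the $L^q$ norm, in $x$ or in $(x,v)$, and we put
\[
\jv=(1+|v|^2)^{1/2},\qquad \|g\|_{q,l}=\|\jv^lg\|_{L^q(\R^2\times\R^2)}.
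\]
The signs $\int$ and $\iint$ without differential stand for integrals in $x$ and in $(x,v)$. Our hypotheses are the following.
\begin{enumerate}
\item[H1)] For each $\eps$: $f^\eps_\ini\geq0$, $(1+|x|+|v|^2+|\ln f^\eps_\ini|)f^\eps_\ini\in L^1$, $\jv^\gamma f^\eps_\ini\in L^\infty$ for some $\gamma>2$, and $\iint f^\eps_\ini=\int D$.
\item[H2)] There are $p\in\,]4,\infty[$, $k\in\,]2,5]$ and $\Lambda$ such that, for all $\eps$,
\[
\iint(|x|+|v|^2)f^\eps_\ini+\|f^\eps_\ini\|_{2,k}+\|f^\eps_\ini\|_{p,k}\leq\Lambda.
\]
\item[H3)] The concentrations $n^\eps_\ini=n[f^\eps_\ini]$ converge in $L^1(\R^2)$ to some $n_\ini$.
\end{enumerate}
H1 is the hypothesis under which solutions are constructed in \cite{BV}. If the datum does not depend on $\eps$, then H1 implies H2 and H3, with $n_\ini\in L^\infty$. Indeed, for $k=\min(1+\gamma/2,5)$ and $q\geq2$ we have $\|f\|_{q,k}^q\leq\|\jv^\gamma f\|_\infty^{q-1}\|\jv^2f\|_1$.

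By a weak solution of \eqref{Lim} we mean a distributional solution $n\geq0$ with $n\in L^\infty(0,T;L^1\cap L^p)$, $|x|n\in L^\infty(0,T;L^1)$ and $\int n(t)=\int D$. Our main result is the following.

\begin{thm}\label{Main}
Let $T>0$, assume H1--H3, and let $f^\eps$ be solutions of \eqref{VFP}--\eqref{Poisson} given by Theorem \ref{Exist}. For $\eps$ small, $n^\eps$ is bounded in $L^\infty(0,T;L^p(\R^2))$ uniformly in $\eps$. Every sequence $\eps\searrow0$ has a subsequence along which, for some weak solution $n\in C([0,T];L^1\cap L^2)$ of \eqref{Lim},
\begin{gather}
\sup_{0\leq t\leq T}\|E^\eps(t)-E[n(t)]\|_2\to0,\label{ConvE}\\
\|f^\eps(t)-n(t)M\|_1\leq o(1)+C\min\Big\{\frac{\eps}{\eps+t},\ \|f^\eps_\ini-n^\eps_\ini M\|_1\Big\}^\kappa,\qquad 0\leq t\leq T.\label{Convf}
\end{gather}
Here $o(1)$ is uniform in $t$, and $C,\kappa>0$ do not depend on $\eps$ or $t$. If $n_\ini\in L^\infty$, the weak solution of \eqref{Lim} is unique and bounded, and the whole family converges.
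\end{thm}

Thus $f^\eps\to nM$ in $L^1$ uniformly on $[t_\eps,T]$ as soon as $t_\eps/\eps\to\infty$, whatever the initial velocity profile. The concentration may be discontinuous or compactly supported. For well prepared data there is no layer, and the entropy statements of \cite{BV} on the velocity distribution extend to our setting.

\begin{coro}\label{Entropy}
Let $\mathcal H^\eps(t)=\iint f^\eps\ln\frac{f^\eps}{n^\eps M}$. If in Theorem \ref{Main} we also have $\mathcal H^\eps(0)\to0$, then
\[
\sup_{[0,T]}\|f^\eps-nM\|_1+\sup_{[0,T]}\mathcal H^\eps+\frac1\eps\int_0^T\!\!\iint\frac{|\nabla_vf^\eps+vf^\eps|^2}{f^\eps}\dd t\to0.
\]
\end{coro}

With more decay in velocity we obtain rates.

\begin{thm}\label{Rates}
Assume H1--H3 with $k=5$ and $n_\ini\in L^\infty$. Let $n$ be the weak solution of \eqref{Lim}, $E=E[n]$ and $\delta_\eps=\|E^\eps(0)-E(0)\|_2$. The following holds for $\eps$ small and $0\leq t\leq T$.
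\begin{enumerate}
\item[(i)] $\|E^\eps(t)-E(t)\|_2\leq C(\delta_\eps+\sqrt\eps)^{\exp(-Ct)}$.
\item[(ii)] If $\nabla E\in L^1(0,T;L^\infty)$, then $\|E^\eps(t)-E(t)\|_2\leq C(\delta_\eps+\sqrt\eps)$.
\item[(iii)] Let $0<s\leq1$. Suppose that $\nabla E\in L^1(0,T;L^\infty)$, that
\begin{equation}\label{Besov}
\|n(t,\cdot+z)-n(t)\|_2\leq C|z|^s,\qquad z\in\R^2,\ 0\leq t\leq T,
\end{equation}
and that $\|f^\eps_\ini-n_\ini M\|_{2,5}=O(\eps^s)$, $\delta_\eps=O(\eps^{(1+s)/2})$. Then
\[
\|E^\eps(t)-E(t)\|_2\leq C\eps^{(1+s)/2},\qquad\|f^\eps(t)-n(t)M\|_{2,5}\leq C\eps^{s/2}.
\]
\item[(iv)] For each $s\in\,]0,1]$ there are $b$, $D$ and data as in (iii), with $\delta_\eps=0$, such that $\sup_{[0,T]}\|E^\eps-E\|_2\geq c\,\eps^{(1+s)/2}$ for some $c>0$.
\end{enumerate}
\end{thm}

By (iv), the rate for the field in (iii) is optimal, and the exponent $1/2$ in (ii) cannot be increased. If $n_\ini$ and $D$ belong to $W^{1,1}\cap W^{1,\infty}$, as in \cite{BV}, then $n\in L^\infty(0,T;W^{1,1}\cap W^{1,\infty})$ and $\nabla E$ is bounded \cite[Section 5]{BV}. So (iii) applies to $f^\eps_\ini=n_\ini M$ with $s=1$, and gives $\|E^\eps-E\|_2\leq C\eps$. The exponents in Theorem \ref{Rates} are those of the inviscid limit of the Navier-Stokes equations with viscosity $\eps$, cf. \cite{Che,CW,AD,Mas}.

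\begin{remark}
The uniform bound H2 is not assumed in \cite{BV}. It is a restriction only for data depending on $\eps$, and we say nothing about families which violate it. The theorem of \cite{BV} also involves the entropy of $n^\eps$ relative to $n$. We do not use this quantity, which is infinite as soon as $n^\eps$ charges the set $\{n=0\}$. We do not know the best value of $\kappa$, nor whether $p>4$ is necessary.
\end{remark}

The main difficulty is to bound $n^\eps$ uniformly, since the direct $L^p$ estimates for \eqref{VFP} grow like $e^{Ct/\eps}$. We compare $f^\eps$ with $b(x)M(v-\eps u)$, where $u$ is the drift velocity mollified at the scale of the Larmor radius. This function solves \eqref{VFP} up to the velocity divergence of a flux of size $\eps^{1-2/p}$. Collisions absorb this error at the cost of a growth rate $\eps^{1-4/p}$, which is small when $p>4$. A second estimate shows that the solution forgets the part of the datum which has zero concentration.

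Several tools are borrowed. Gaussian $L^p$ norms were used for the diffusive limit without magnetic field by Poupaud and Soler \cite{PS}, and by Blaustein \cite{Bla}, who combines them with a shift of the position variable. Polynomial tails are handled by the splitting of Gualdani, Mischler and Mouhot \cite{GMM}; see \cite{Kar} for the linear magnetized equation. Guiding center coordinates are classical, cf. \cite{Miot,FR}. The cross term of Section \ref{SecLayer} is modelled on that of Dolbeault, Mouhot and Schmeiser \cite{DMS}. The stability estimate for the field is Yudovich's \cite{Yud}, and strong convergence is deduced from a conserved norm, as for the inviscid limit \cite{CCS}.

The plan is the following. Section \ref{SecWeak} recalls the theory for fixed $\eps$. The uniform estimates are proved in Section \ref{SecApriori}. In Section \ref{SecGC} we derive the limit model with a controlled remainder, and Section \ref{SecLayer} treats the initial layer. Section \ref{SecLim} concerns the limit model itself. The theorems are proved in Section \ref{SecConv}.

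\section{Weak solutions of the VPFP equations}\label{SecWeak}

We use the following existence result \cite[Theorem 2.1 and Proposition 3.1]{BV}.

\begin{thm}\label{Exist}
Let $\eps,T>0$ and let $f^\eps_\ini$ satisfy H1. Then \eqref{VFP}--\eqref{Poisson} has a distributional solution $f^\eps\geq0$ on $[0,T]$ such that $\jv^\gamma f^\eps$ and $E^\eps$ are bounded, $\nabla_vf^\eps\in L^2$, and $(1+|x|+|v|^2+|\ln f^\eps|)f^\eps\in L^\infty(0,T;L^1)$. It conserves the mass and satisfies
\begin{equation}\label{Free}
\eps\ddt\Big\{\iint f^\eps\Big(\ln f^\eps+\frac{|v|^2}2\Big)+\frac12\|E^\eps\|_2^2\Big\}=-\iint\frac{|\nabla_vf^\eps+vf^\eps|^2}{f^\eps}.
\end{equation}
\end{thm}

We fix such a solution for each $\eps$ and regard $E^\eps$ as a given coefficient in the linear operators
\[
\calT=\eps\partial_t+v\cdot\nabla_x+\Big(E^\eps+\frac b\eps\pp v\Big)\cdot\nabla_v,\qquad\calP g=\calT g-\Div_v(\nabla_vg+vg).
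\]
A datum $g_\ini$, of any sign, is called admissible if it is bounded and $(1+|x|+|v|^2)g_\ini\in L^1$. The linear theory is in \cite[Appendix A]{Deg} and \cite[Appendix A]{BV}. It is written there for $c=0$; a bounded absorption term does not affect the proofs.

\begin{pro}\label{Linear}
Let $g_\ini$ be admissible and let $c\geq0$ be a bounded function. The equation $\calP g+cg=0$, $g(0)=g_\ini$, has a unique solution with $g,\nabla_vg\in L^2$. It is bounded, belongs to $C([0,T];L^2)$, and is nonnegative if $g_\ini$ is. Moreover $(1+|x|+|v|^2)g\in L^\infty(0,T;L^1)$ and $\|g(t)\|_1\leq\|g_\ini\|_1$.
\end{pro}

All solutions of linear equations below are of this kind; in particular $f^\eps$ is one of them. If $\calP g=0$, then
\begin{equation}\label{Dual}
\ddt\iint g\varphi=\iint g\,\calA\varphi,\qquad\calA=\frac1\eps(\calT+\Delta_v-v\cdot\nabla_v).
\end{equation}
The weighted computations of the next section are justified in Appendix A, where it is also shown that finite norms $\|g(t)\|_{q,l}$ are propagated and continuous in time.

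From now on H1 and H2 hold. Unless otherwise stated, $C$ depends only on $b,D,p,k,\Lambda,T$. We fix an even, nonnegative mollifier $\eta\in C_c^\infty(\R^2)$ and put $\eta_\delta=\delta^{-2}\eta(\cdot/\delta)$.

\section{A priori estimates}\label{SecApriori}

We define
\[
\bar E=\eta_\eps*E^\eps,\qquad u=a\,\pp\bar E+\pp\nabla a,\qquad w=v-\eps u(t,x),\qquad\mu=b(x)M(w).
\]
Since $bu=\pp(\bar E-\nabla\ln b)$ and $\bar E$ is a gradient, we have
\begin{equation}\label{uid}
\Div(bu)=0,\qquad b\,\pp u=\nabla\ln b-\bar E.
\end{equation}
The continuity equation gives $\eps\partial_tE^\eps=-\nabla\Delta^{-1}\Div j[f^\eps]$, and $j[f^\eps]\in L^\infty(0,T;L^2)$ because $k>2$. Hence $u$ is Lipschitz in $(t,x)$ for fixed $\eps$. The errors will be measured by
\[
G=E^\eps-\bar E-\eps u-\eps^2\big(\partial_tu+(u\cdot\nabla)u\big),\qquad F=G-\eps(w\cdot\nabla)u,\qquad\ell=|G|+\eps|\nabla u|.
\]
Notice that $\ell$ depends only on $(t,x)$ and that $|F|\leq\ell\jw$.

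\begin{lemma}\label{LemMu}
We have $\calT w-v=\frac b\eps\pp w-w+\nabla\ln b+F$ and $\calP\mu=\Div_v(\mu F)$.
\end{lemma}
\begin{proof}
We have $\calT w=E^\eps+\frac b\eps\pp v-\eps^2\partial_tu-\eps(v\cdot\nabla)u$. Substituting $v=w+\eps u$ and using \eqref{uid} gives the first formula. Therefore
\[
\calT\ln\mu=v\cdot\nabla\ln b-w\cdot\calT w=\eps u\cdot\nabla\ln b-\eps u\cdot w-w\cdot F.
\]
Moreover $\Div_v(\nabla_v\mu+v\mu)=-\eps(u\cdot w)\mu$, and by \eqref{uid} $\eps u\cdot\nabla\ln b=-\eps\Div u=\Div_vF$. Thus $\calP\mu=\mu(\Div_vF-w\cdot F)$.
\end{proof}

In the next two lemmas we work on an interval $[0,t_*]$ on which
\begin{equation}\label{Small}
\eps|u|\leq1,\qquad\ell\leq\frac1{10p},\qquad\int_0^{t_*}\|\ell(t)\|_\infty^2\dd t\leq\eps.
\end{equation}
We start with Gaussian weights.

\begin{lemma}\label{LemGauss}
Assume \eqref{Small}. Let $2\leq q\leq p$, $\calP g=S$, $h=g/\mu$ and $H=|h|^{q/2}$. Then
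\begin{equation}\label{Gauss}
\eps\ddt\iint\mu|h|^q+\iint\mu|\nabla_vH|^2\leq q\iint|h|^{q-1}|S|+10p^2\iint\ell^2\mu|h|^q.
\end{equation}
\end{lemma}
\begin{proof}
For a function $\beta$ of one variable, the chain rule gives
\begin{equation}\label{ChainMu}
\calP(\mu\beta(h))=\beta'(h)S-\mu\beta''(h)|\nabla_vh|^2+\big(\beta(h)-h\beta'(h)\big)\calP\mu.
\end{equation}
We take $\beta(h)=|h|^q$, integrate, and integrate by parts in the last term by means of Lemma \ref{LemMu}:
\[
\eps\ddt\iint\mu|h|^q+\frac{4(q-1)}q\iint\mu|\nabla_vH|^2=\iint\beta'(h)S+2(q-1)\iint\mu HF\cdot\nabla_vH.
\]
The last term is at most $\frac12\iint\mu|\nabla_vH|^2+2p^2\iint\ell^2\jw^2\mu H^2$. The identity $\int|w|^2H^2\mu\dd v=2\int(H^2+Hw\cdot\nabla_vH)\mu\dd v$ yields, for each $x$,
\[
\int\jw^2H^2\mu\dd v\leq5\int H^2\mu\dd v+4\int|\nabla_vH|^2\mu\dd v.
\]
We conclude since $8p^2\ell^2\leq\frac12$ and $4(q-1)/q\geq2$.
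\end{proof}

To allow polynomial tails, we split a solution of $\calP g=0$ as $g=g_1+g_2$, where
\begin{equation}\label{Split}
\calP g_1=-A\mathbf 1_{|v|\leq R}\,g_1,\quad g_1(0)=g_\ini,\qquad\calP g_2=A\mathbf 1_{|v|\leq R}\,g_1,\quad g_2(0)=0.
\end{equation}

\begin{lemma}\label{LemSplit}
There are $A,R$ and $C_1\geq1$, depending only on $b$ and $p$, with the following property. If \eqref{Small} holds, $2\leq q\leq p$ and $2<l\leq5$, then on $[0,t_*]$
\[
e^{t/(p\eps)}\|g_1(t)\|_{q,l}+\|g_2(t)\|_{q,5}+\|g_2(t)/\mu\|_{L^q(\mu)}\leq C_1\|g_\ini\|_{q,l}.
\]
\end{lemma}
\begin{proof}
In this proof the constants depend only on $b$ and $p$. The chain rule gives $\calP|g_1|^q\leq(2q-2-qA\mathbf 1_{|v|\leq R})|g_1|^q$. Let $\varphi=\jw^{lq}$. Since $\nabla_v\varphi$ is parallel to $w$, the rotation term of Lemma \ref{LemMu} disappears, and
\[
\eps\calA\varphi=\nabla_v\varphi\cdot(\calT w-v)+\Delta_v\varphi\leq q\Big(-l+l\ell+\frac{C_0}{\jw}\Big)\varphi.
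\]
We have $2q-2-lq\leq-2q/p$ and $l\ell\leq1/(2p)$. Hence
\[
\eps\ddt\iint|g_1|^q\varphi\leq q\iint\Big(-\frac3{2p}+\frac{C_0}{\jw}-A\mathbf 1_{|v|\leq R}\Big)|g_1|^q\varphi\leq-\frac qp\iint|g_1|^q\varphi,
\]
if we choose $A=C_0$ and $R=2pC_0+1$. As $|v-w|\leq1$, this is the bound for $g_1$.

Now apply \eqref{Gauss} to $g_2$, and let $Y=\|g_2/\mu\|_{L^q(\mu)}$. Since $\mu$ is bounded from below on $\{|v|\leq R\}$,
\[
\eps\ddt Y^q\leq Ce^{-t/(p\eps)}\|g_\ini\|_{q,l}Y^{q-1}+10p^2\|\ell\|_\infty^2Y^q.
\]
Gronwall's lemma and \eqref{Small} give $Y\leq C\|g_\ini\|_{q,l}$. Finally $\|g_2\|_{q,5}\leq CY$.
\end{proof}

We can now close the nonlinear estimate. Fix $q_0\in\,]2,p]$ so close to $2$ that $(k-1)q_0/(q_0-1)>2$. By H\"older's inequality in $v$,
\[
\|n[g]\|_q\leq C\|g\|_{q,k}\quad(2\leq q\leq p),\qquad\|j[g]\|_{q_0}\leq C\|g\|_{q_0,k},\qquad\|j[g]\|_q\leq C\|g\|_{q,5}\quad(2\leq q\leq p).
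\]

\begin{pro}\label{Unif}
There is $\eps_0>0$ such that, for $\eps\leq\eps_0$, \eqref{Small} holds with $t_*=T$, and on $[0,T]$
\begin{gather}
\|f^\eps\|_{2,k}+\|f^\eps\|_{p,k}+\|n^\eps\|_{L^1\cap L^p}+\|E^\eps\|_\infty+\|\nabla E^\eps\|_{L^2\cap L^p}+\|u\|_\infty\leq C,\label{Bounds}\\
\|\ell(t)\|_\infty\leq C\big(\eps^{1-2/p}+\eps^{1-2/q_0}e^{-t/(p\eps)}\big).\label{Ell}
\end{gather}
If $k=5$, then $\ell\leq C\eps(1+\ell_1)$ with $\|\ell_1(t)\|_4\leq C$.
\end{pro}
\begin{proof}
Split $f^\eps=f_1+f_2$ as in \eqref{Split} and put
\[
\mathcal N(t)=\sum_{q\in\{2,p\}}\big(e^{t/(p\eps)}\|f_1(t)\|_{q,k}+\|f_2(t)\|_{q,5}\big).
\]
This function is continuous and $\mathcal N(0)\leq\Lambda$. Suppose that $\mathcal N\leq2C_1\Lambda$ on $[0,t_*]$. Then \eqref{Bounds} holds on this interval, by mass conservation, the bound $\|E^\eps\|_\infty\leq C\|n^\eps-D\|_{L^1\cap L^p}$ and the Calder\'on-Zygmund inequality. It follows that
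\[
\ell\leq C\eps(1+\ell_1),\qquad\ell_1:=\eps^{-1}|E^\eps-\bar E|+|\nabla\bar E|+\eps|\partial_t\bar E|.
\]
By the inequalities of Morrey and Young, the first two terms of $\ell_1$ are at most $C\eps^{-2/p}\|\nabla E^\eps\|_p$. For the third one we write $\eps\partial_t\bar E=-\eta_\eps*\nabla\Delta^{-1}\Div(j[f_1]+j[f_2])$, so that
\[
\eps\|\partial_t\bar E\|_\infty\leq C\eps^{-2/q_0}\|j[f_1]\|_{q_0}+C\eps^{-2/p}\|j[f_2]\|_p\leq C\eps^{-2/q_0}e^{-t/(p\eps)}+C\eps^{-2/p}.
\]
This proves \eqref{Ell} on $[0,t_*]$, and therefore
\begin{equation}\label{EllInt}
\frac1\eps\int_0^{t_*}\|\ell\|_\infty^2\dd t\leq C\big(\eps^{1-4/p}+\eps^{2-4/q_0}\big).
\end{equation}
Since $p>4$ and $q_0>2$, \eqref{Small} holds for $\eps\leq\eps_0$, where $\eps_0$ does not depend on $t_*$. Lemma \ref{LemSplit} then gives $\mathcal N\leq C_1\Lambda$ on $[0,t_*]$. By continuity, we may take $t_*=T$. Finally $\|\ell_1\|_4\leq C(\|\nabla E^\eps\|_4+\|j[f^\eps]\|_4)$, which is bounded when $k=5$.
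\end{proof}

In the sequel $\eps\leq\eps_0$, and $\eps_0$ may be decreased. If $g=\mu h$, the Gaussian Poincar\'e inequality gives $\iint\mu|h-a\,n[g]|^2\leq\iint\mu|\nabla_vh|^2$. Since $\mu\,a\,n[g]=n[g]M(w)$ and $|v-w|\leq C\eps$, we deduce
\begin{equation}\label{Poinc}
\|g-n[g]M\|_{2,5}^2\leq C\iint\mu|\nabla_vh|^2+C\eps^2\|n[g]\|_2^2.
\end{equation}
Here and below, $M$ without argument means $M(v)$.

\begin{coro}\label{Micro}
If $\calP g=0$, then
\[
\sup_{[0,T]}\|g\|_{2,5}^2+\frac1\eps\int_0^T\|g-n[g]M\|_{2,5}^2\dd t\leq C\|g_\ini\|_{2,5}^2.
\]
\end{coro}
\begin{proof}
Lemma \ref{LemSplit} bounds the first term and the contribution of $g_1$ to the second. For $g_2$, integrate \eqref{Gauss} with $q=2$ in time. The right-hand side is at most $C\eps\|g_\ini\|_{2,5}^2$, and we conclude by \eqref{Poinc}.
\end{proof}

\section{Derivation of the limit model}\label{SecGC}

We use the guiding center $x+\eps a(x)\pp v$, truncated at large velocities. Let $\chi\in C_c^\infty(\R^2)$ be radial and equal to $1$ near $0$, and let $\Omega(y)=\chi(y)\pp y$. We take the support so small that $\|\Omega\|_\infty\|\nabla a\|_\infty\leq\frac12$. Define
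\[
Z_\theta(x,v)=x+\theta a(x)\Omega(\eps v),\quad0\leq\theta\leq1,\qquad Z=Z_1.
\]
Then $|Z-x|\leq C\min(1,\eps|v|)$. For fixed $v$, $Z_\theta$ is a diffeomorphism of $\R^2$ with $|\partial_xZ_\theta-I|\leq\frac12$ and $|\partial_x^2Z_\theta|\leq C$. Changing variables, and integrating by parts in the second case, we find
\begin{equation}\label{Change}
\|\psi(Z_\theta)\|_{L^q_x}\leq C\|\psi\|_q,\qquad\Big|\int\Theta(x)\,(\partial_i\psi)(Z_\theta)\Big|\leq C\|\Theta\|_{H^1}\|\psi\|_2.
\end{equation}
The concentration of guiding centers $N[g]$ is defined by $\int N[g]\psi=\iint g\,\psi(Z)$. From \eqref{Change} and $\psi(Z)-\psi(x)=\int_0^1\nabla\psi(Z_\theta)\cdot(Z-x)\dd\theta$ we get by duality, for $2\leq q\leq p$,
\begin{equation}\label{NProp}
\begin{gathered}
\|N[g]\|_q\leq C\|g\|_{q,5},\qquad N[g]-n[g]=\Div P[g]\ \text{ with }\ \|P[g]\|_q\leq C\eps\|g\|_{q,5},\\
\|N[\phi M]-\phi\|_2\leq C\eps\|\phi\|_{H^1}\quad\text{for }\phi=\phi(x).
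\end{gathered}
\end{equation}
We write $U^\eps=U[n^\eps]$. By \eqref{Bounds}, $|U^\eps|\leq C$ and $|\nabla U^\eps|\leq C(1+|\nabla E^\eps|)$.

\begin{lemma}\label{LemZ}
For $\psi=\psi(x)$ we have
\[
\calA[\psi(Z)]=(U^\eps+W+W')\cdot\nabla\psi(Z)+\eps a^2\,\Xi(\eps v):\nabla^2\psi(Z).
\]
Here $\Xi=\partial\Omega\,{}^t\partial\Omega$ is bounded, $W=(v\cdot\nabla a)\pp v-\pp\nabla a-a\pp v$ satisfies $\int WM\dd v=0$, and $|W'|\leq C\min(\jv^2,\eps\jv^3)$.
\end{lemma}
\begin{proof}
The second order term comes from $\eps^{-1}\Delta_v$, and it remains to compute $\calA Z$. As $\chi$ is radial, $\partial\Omega(y)\pp y=-\chi(y)y$. With $\chi$ and the derivatives of $\Omega$ evaluated at $\eps v$, we get
\[
\calA Z=(1-\chi)\frac v\eps+\chi\,(v\cdot\nabla a)\pp v+a\,\partial\Omega\,(E^\eps-v)+\eps a\Delta\Omega.
\]
For $\eps|v|\leq c$, with $c$ small, this equals $U^\eps+W$. For $\eps|v|>c$ we have $1/\eps\leq|v|/c$, so that $W':=\calA Z-U^\eps-W$ is bounded by $C\jv^2\leq C\eps\jv^3$.
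\end{proof}

\begin{lemma}\label{LemMom}
Let $g\geq0$ solve $\calP g=0$ with $\iint(1+|x|+|v|^2)g_\ini\leq C$. Then on $[0,T]$
\[
\iint(1+|x|+|v|^2)g\leq C,\qquad\Big|\ddt\iint g\,\psi(Z)\Big|\leq C\|\nabla\psi\|_{W^{1,\infty}}.
\]
\end{lemma}
\begin{proof}
We have $\eps\calA|v|^2=2E^\eps\cdot v+4-2|v|^2\leq C-|v|^2$, which bounds the kinetic energy. The second estimate then follows from \eqref{Dual} and Lemma \ref{LemZ}. Applied to $\psi=(1+|x|^2)^{1/2}$, it bounds the moment in $x$.
\end{proof}

The guiding centers follow the drift $U^\eps$, up to a remainder which we now estimate.

\begin{pro}\label{GC}
Let $\calP g=0$ with $\|g_\ini\|_{2,5}<\infty$. For $\psi\in C_c^\infty(\R^2)$,
\begin{equation}\label{GCeq}
\ddt\int N[g]\psi=\int N[g]\,U^\eps\cdot\nabla\psi+\calR(g,\psi),
\end{equation}
where, at each time and for every $\phi\in H^1(\R^2)$,
\begin{equation}\label{Rem}
|\calR(g,\psi)|\leq C\big(\|g-n[g]M\|_{2,5}+\eps\|\phi\|_{H^1}\big)\|\nabla\psi\|_2+C\eps\|g-\phi M\|_{2,5}\|\nabla\psi\|_{H^1}.
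\end{equation}
\end{pro}
\begin{proof}
By \eqref{Dual} and Lemma \ref{LemZ}, \eqref{GCeq} holds with $\calR=\iint gW\cdot\nabla\psi(x)+\calR_1+\dots+\calR_4$, where
\begin{align*}
\calR_1&=-\int_0^1\!\!\iint g\,\big[\partial U^\eps(Z_\theta)(Z-x)\big]\cdot\nabla\psi(Z)\dd\theta,&\calR_2&=\iint gW'\cdot\nabla\psi(Z),\\
\calR_3&=\int_0^1\!\!\iint g\,W\cdot\nabla^2\psi(Z_\theta)(Z-x)\dd\theta,&\calR_4&=\eps\iint g\,a^2\,\Xi(\eps v):\nabla^2\psi(Z).
\end{align*}
In the first term of $\calR$ we may replace $g$ by $g-n[g]M$, since $\int WM\dd v=0$. This gives the first term of \eqref{Rem}.

The $\calR_i$ are linear in $g$, and their coefficients are $O(\eps\jv^3)$, apart from a factor $1+|\nabla E^\eps(Z_\theta)|$ in $\calR_1$. We have $\int\jv^3\|g(\cdot,v)\|_{L^2_x}\dd v\leq C\|g\|_{2,5}$, $\|\nabla E^\eps\|_4\leq C$ and $H^1\subset L^4$. So H\"older's inequality and \eqref{Change} give
\[
|\calR_i(g,\psi)|\leq C\eps\|g\|_{2,5}\|\nabla\psi\|_{H^1}.
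\]
For $g=\phi M$ we have instead
\[
|\calR_i(\phi M,\psi)|\leq C\eps\|\phi\|_{H^1}\|\nabla\psi\|_2.
\]
For $i=1,2$ this is H\"older's inequality, with the $L^4$ norm now on $\phi$. For $i=3,4$ it is the second inequality of \eqref{Change}, because the $x$-derivatives of the coefficients are also $O(\eps\jv^3)$. It remains to write $g=(g-\phi M)+\phi M$.
\end{proof}

By density, \eqref{GCeq} and \eqref{Rem} extend to all $\psi$ with $\nabla\psi\in H^1$. For such $\psi$, and for a bounded field $V$ with $\nabla V\in L^4+L^\infty$, we shall also use
\begin{equation}\label{Stress}
\Big|\int\Delta\psi\;V\cdot\nabla\psi\Big|=\Big|\int\nabla V:\Big(\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2I\Big)\Big|\leq\int|\nabla V||\nabla\psi|^2.
\end{equation}

\section{Analysis of the initial layer}\label{SecLayer}

Corollary \ref{Micro} says that solutions are close to Maxwellians on average in time. It does not exclude that the initial layer creates oscillations of the concentration at small scales. The next proposition shows that any such oscillations decay.

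\begin{pro}\label{Layer}
There is $\kappa_0>0$ such that every solution of $\calP r=0$ with $n[r_\ini]=0$ satisfies
\[
\|r(t)\|_{2,5}\leq C\Big(\frac\eps{\eps+t}\Big)^{\kappa_0}\|r_\ini\|_{2,5},\qquad0\leq t\leq T.
\]
\end{pro}
\begin{proof}
We may assume $\|r_\ini\|_{2,5}=1$, so that $\|r\|_{2,5}\leq C$. We first work on $0\leq t\leq\sqrt\eps$, in the variable $\tau=1+t/\eps\leq2\eps^{-1/2}$. A prime denotes the derivative in $\tau$. Split $r=r_1+r_2$ as in \eqref{Split}, let $h_2=r_2/\mu$, $\rho=n[r]$, $N=N[r]$, and put
\[
\alpha=\iint\mu h_2^2,\qquad d=\iint\mu|\nabla_vh_2|^2+\tau^{-2},\qquad z=\eps^{-2}\|N\|_{H^{-1}}^2.
\]

\paragraph*{Step 1: Dissipation.}
By Lemma \ref{LemSplit} and \eqref{Ell}, the quantities $\|r_1\|_{2,5}$, $\|\ell\|_\infty^2$ and $\eps$ are all bounded by $C\tau^{-2}$. So \eqref{Gauss}, \eqref{Poinc} and the Poincar\'e inequality give
\begin{gather}
\alpha'+d\leq C\tau^{-2},\label{L1}\\
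\|r-\rho M\|_{2,5}^2\leq Cd,\qquad\alpha+\|r\|_{2,5}^2\leq C(\|\rho\|_2^2+d),\qquad\|r\|_{2,5}^2\leq C(\alpha+\tau^{-2}).\label{L2}
\end{gather}

\paragraph*{Step 2: Low frequencies.}
Since $\rho(0)=0$, \eqref{NProp} gives $z\leq C$ at $t=0$. We have $N\in L^\infty(0,T;L^2)$ and $\partial_tN\in L^\infty(0,T;H^{-2})$, so we may take $\psi=(1-\Delta)^{-1}N$ in \eqref{GCeq}. Notice that $\|\psi\|_{H^1}=\eps\sqrt z$ and $\|\psi\|_{H^2}\leq C\|r\|_{2,5}$. By \eqref{Stress} and the Gagliardo-Nirenberg inequality,
\begin{align*}
\Big|\int NU^\eps\cdot\nabla\psi\Big|&\leq C\|\psi\|_{H^1}^2+C\|\nabla E^\eps\|_4\|\nabla\psi\|_2^{3/2}\|\nabla^2\psi\|_2^{1/2}\\
&\leq C\eps^{-1/3}\|\psi\|_{H^1}^2+\eps\|\psi\|_{H^2}^2.
\end{align*}
We use \eqref{Rem} with $\phi=0$, divide by $\eps$ and apply \eqref{L2}. This gives
\begin{equation}\label{L3}
z'\leq C\big(\eps^{2/3}z+\|\rho\|_2^2+d+\sqrt{zd}\,\big).
\end{equation}

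\paragraph*{Step 3: Damping of the concentration.}
Let $j=j[r]$ and $\Sigma=\int(v\otimes v-I)r\dd v$. Both vanish when $r=\rho M$, so that $\|j\|_2+\|\Sigma\|_2\leq C\sqrt d$. The moment equations are
\[
\rho'=-\Div j,\qquad j'=-\nabla\rho-\Div\Sigma+\rho E^\eps+\frac b\eps\pp j-j.
\]
Put $\varphi=(1-\Delta)^{-1}\rho$ and $\Gamma=\int j\cdot\nabla\varphi$. We have $\int\nabla\rho\cdot\nabla\varphi=\|\rho\|_2^2-\|\rho\|_{H^{-1}}^2$ and $\|\nabla\varphi'\|_2\leq\|j\|_2$. Hence
\[
\Gamma'+\|\rho\|_2^2\leq C\sqrt d\,\|\rho\|_2+C\Big(\|\rho\|_2+\frac{\sqrt d}\eps\Big)\|\rho\|_{H^{-1}}+Cd.
\]
By \eqref{NProp}, $\|\rho\|_{H^{-1}}\leq\eps\sqrt z+C\eps\|r\|_{2,5}$. Together with \eqref{L2} this gives, for $\eps$ small,
\begin{equation}\label{L4}
\Gamma'+\tfrac12\|\rho\|_2^2\leq C\big(\eps^2z+d+\sqrt{zd}\,\big),\qquad|\Gamma|\leq C\eps(1+z).
\end{equation}

\paragraph*{Step 4: Conclusion.}
Let $\zeta=1+z+K\Gamma$, with $K$ large and fixed. For $\eps$ small, $\frac12(1+z)\leq\zeta\leq2(1+z)$. By \eqref{L2}, \eqref{L3} and \eqref{L4}, there is a constant $C_*$ such that
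\[
\zeta'+\alpha\leq C_*\big(\eps^{2/3}\zeta+d+\sqrt{\zeta d}\,\big).
\]
Choose $\lambda\in\,]0,\frac12]$ with $\lambda(C_*+C_*^2)\leq1$, and set $\mathcal G=\tau^\lambda\alpha+\lambda\tau^{\lambda-1}\zeta$. In $\mathcal G'$ the terms $\pm\lambda\tau^{\lambda-1}\alpha$ cancel, and by \eqref{L1}
\[
\mathcal G'\leq C\tau^{\lambda-2}-\tau^\lambda d-\frac\lambda2\tau^{\lambda-2}\zeta+\lambda C_*\tau^{\lambda-1}\big(\eps^{2/3}\zeta+d+\sqrt{\zeta d}\,\big).
\]
We have $C_*\tau^{\lambda-1}\sqrt{\zeta d}\leq\frac14\tau^{\lambda-2}\zeta+C_*^2\tau^\lambda d$, and $C_*\eps^{2/3}\tau\leq2C_*\eps^{1/6}\leq\frac14$ for $\eps$ small. Therefore $\mathcal G'\leq C\tau^{\lambda-2}$, and $\mathcal G$ is bounded. By \eqref{L2}, $\|r\|_{2,5}\leq C\tau^{-\lambda/2}$ for $t\leq\sqrt\eps$.

For $t\geq\sqrt\eps$ we apply Corollary \ref{Micro} from the initial time $\sqrt\eps$, and get $\|r(t)\|_{2,5}\leq C\eps^{\lambda/4}$. The result follows with $\kappa_0=\lambda/4$.
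\end{proof}

We apply this to the decomposition
\begin{equation}\label{Dec}
f^\eps=g^\eps+r^\eps,\qquad\calP g^\eps=\calP r^\eps=0,\qquad g^\eps_\ini=n^\eps_\ini(x)M(v-\eps u(0,x)).
\end{equation}
Notice that $g^\eps\geq0$ and $n[r^\eps_\ini]=0$.

\begin{coro}\label{LayerL1}
With $\kappa_1=2\kappa_0/7$, we have on $[0,T]$
\[
\|r^\eps(t)\|_1\leq C\Big(\frac\eps{\eps+t}\Big)^{\kappa_1},\qquad\|r^\eps(t)\|_1\leq\|f^\eps_\ini-n^\eps_\ini M\|_1+C\eps.
\]
\end{coro}
\begin{proof}
The second bound is the $L^1$ contraction of Proposition \ref{Linear}. For the first one, let $L\geq1$ and let $\tilde r$ solve $\calP\tilde r=0$ with datum
\[
\tilde r_\ini=f^\eps_\ini\mathbf 1_{|v|\leq L}-M(v-\eps u(0,x))\,n[f^\eps_\ini\mathbf 1_{|v|\leq L}].
\]
By H2, $\|\tilde r_\ini\|_{2,5}\leq CL^3$ and $\|r^\eps-\tilde r\|_1\leq\|r^\eps_\ini-\tilde r_\ini\|_1\leq CL^{-2}$. By Lemma \ref{LemMom}, applied to $f^\eps$ and $g^\eps$, the integral of $|r^\eps|$ over $\{|x|>L^2\}$ is at most $CL^{-2}$. On $\{|x|\leq L^2\}$ we use the Cauchy-Schwarz inequality and Proposition \ref{Layer} for $\tilde r$. With $\vartheta=\eps/(\eps+t)$ we obtain $\|r^\eps(t)\|_1\leq CL^{-2}+CL^5\vartheta^{\kappa_0}$. We choose $L=\vartheta^{-\kappa_0/7}$.
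\end{proof}

\section{Well-posedness of the limit model}\label{SecLim}

Existence for \eqref{Lim} will follow from Theorem \ref{Main}. Here we collect the conservation laws and prove uniqueness. We first record an estimate on the field. Let $n,\tilde n\geq0$ have the same mass, and suppose that their $L^1\cap L^2$ norms and first moments are bounded by $C$. Then
\begin{equation}\label{Fourier}
\|E[\tilde n]-E[n]\|_2^2=\frac1{4\pi^2}\int\frac{|\widehat{\tilde n}-\widehat n|^2}{|\xi|^2}\dd\xi,\qquad|\widehat{\tilde n}(\xi)-\widehat n(\xi)|\leq C|\xi|,
\end{equation}
so that this quantity is bounded. For the same reason $E[n]\in L^2$ when $\int n=\int D$.

\begin{pro}\label{PropLim}
Every weak solution $n$ of \eqref{Lim} belongs to $C([0,T];L^1\cap L^2)$ and conserves
\[
\int an^2,\qquad\|an\|_\infty,\qquad\mathcal E[n]=\int n\ln n+\frac12\|E[n]\|_2^2.
\]
If $n_\ini\in L^\infty$, there is at most one weak solution.
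\end{pro}
\begin{proof}
The field $U=U[n]$ is bounded, $\nabla U\in L^\infty(0,T;L^p_{\rm loc})$, and $\Div(bU)=0$. So $\Div U$ is bounded and $\partial_t(an)+U\cdot\nabla(an)=0$. For such a field, solutions in $L^\infty(0,T;L^2)$ of the transport equation are renormalized \cite[Section II]{DL}: $\beta(an)$ solves the same equation for every bounded $\beta\in C^1$ with bounded derivative. Hence $\int b\,\beta(an)$ is constant when $\beta$ vanishes near $0$. In other words, the distribution of $an$ under the measure $b\dd x$ does not depend on time. This gives the conservation of $\int an^2$, $\|an\|_\infty$ and $\int n\ln(an)$. Weak continuity and the conservation of $\int an^2$ imply $n\in C([0,T];L^2)$, and the moment bound gives continuity in $L^1$.

With $E=E[n]$ we have $\partial_tE=-\nabla\Delta^{-1}\Div(nU)$. Therefore
\[
\ddt\Big(\frac12\|E\|_2^2+\int n\ln b\Big)=-\int nU\cdot(E-\nabla\ln b)=0,
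\]
and $\mathcal E[n]$ is conserved.

Suppose now $n_\ini\in L^\infty$. Then $n$ is bounded, and $\|\nabla E\|_q\leq Cq$ for all $q\geq2$. Let $\psi$ satisfy $\|\nabla\psi\|_\infty\leq C$, and put $y=\|\nabla\psi\|_2^2$. H\"older's inequality gives $\int|\nabla E||\nabla\psi|^2\leq Cq\,y^{1-1/q}$. With $q=2+\ln^+(1/y)$ we obtain
\begin{equation}\label{Yudo}
\int|\nabla U||\nabla\psi|^2\leq C\omega(y),\qquad\omega(y)=y\big(1+\ln^+(1/y)\big).
\end{equation}
If $\tilde n$ is a second solution, take $-\nabla\psi=E[\tilde n]-E[n]$. Then $U[\tilde n]-U$ is orthogonal to $\nabla\psi$ pointwise, so that $\frac12y'=-\int\Delta\psi\,U\cdot\nabla\psi$. By \eqref{Stress} and \eqref{Yudo}, $y'\leq C\omega(y)$, and $y=0$ by Osgood's lemma.
\end{proof}

\section{Convergence results}\label{SecConv}

We now assume H3 as well. By interpolation, $n^\eps_\ini\to n_\ini$ in $L^2$. The next lemma turns weak convergence of $n^\eps$ into strong convergence of the function $g^\eps$ of \eqref{Dec}.

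\begin{lemma}\label{LemStrong}
The norms $\|g^\eps(t)\|_{2,5}$ and $\|g^\eps(t)\|_{p,5}$ are bounded. If $n$ is a weak solution of \eqref{Lim}, then
\begin{multline}\label{Strong}
\|g^\eps(t)-n(t)M\|_{2,5}^2+\frac1\eps\int_0^t\|g^\eps-n[g^\eps]M\|_{2,5}^2\dd t'\\
\leq C\Big(\varpi_\eps+\|n^\eps_\ini-n_\ini\|_2+\|n[r^\eps(t)]\|_2+\Big|\int an(t)\big(n(t)-n^\eps(t)\big)\Big|\Big),
\end{multline}
where $\varpi_\eps\to0$, and $\varpi_\eps\leq C\eps$ if $k=5$.
\end{lemma}
\begin{proof}
Let $h=g^\eps/\mu$, so that $h(0)=an^\eps_\ini$. By \eqref{Gauss} with $S=0$ and \eqref{Small}, $h$ is bounded in $L^q(\mu)$ for $2\leq q\leq p$. This proves the first assertion. Put
\[
\varpi_\eps=\eps+\frac1\eps\int_0^T\!\!\iint\ell^2\mu h^2\dd t.
\]
It tends to $0$ by \eqref{EllInt}. If $k=5$, Proposition \ref{Unif} gives $\iint\ell^2\mu h^2\leq C\eps^2(1+\|\ell_1\|_4^2\|h\|_{L^4(\mu)}^2)\leq C\eps^2$. Now \eqref{Gauss} with $q=2$ yields
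\[
\iint\mu h^2(t)+\frac1\eps\int_0^t\!\!\iint\mu|\nabla_vh|^2\dd t'\leq\int a(n^\eps_\ini)^2+C\varpi_\eps.
\]
Since $\int\mu\dd v=b$ and $\int an^2$ is conserved,
\[
\iint\mu|h-an|^2=\iint\mu h^2-\int an_\ini^2+2\int an\big(n-n^\eps+n[r^\eps]\big).
\]
Finally $\|g^\eps-nM\|_{2,5}^2\leq C\iint\mu|h-an|^2+C\eps^2$. Combining these relations with \eqref{Poinc} gives \eqref{Strong}.
\end{proof}

\begin{proof}[ (of Theorem \ref{Main})]
The $L^p$ bound is contained in Proposition \ref{Unif}.

\paragraph*{Step 1: Compactness.}
Let $\psi\in C_c^\infty(\R^2)$. By Lemma \ref{LemMom}, the functions $t\mapsto\iint f^\eps\psi(Z)$ are uniformly Lipschitz and differ from $\int n^\eps\psi$ by $O(\eps)$. Moreover $n^\eps(t)$ is bounded in $L^1\cap L^p$, with bounded first moment. By Ascoli's theorem there are a subsequence and a function $n$ such that
\begin{equation}\label{Weak}
\sup_{[0,T]}\Big|\int(n^\eps-n)\psi\Big|\to0\qquad\text{for every }\psi\in L^2+L^\infty.
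\end{equation}
The limit is nonnegative, satisfies the same bounds, has mass $\int D$, and $n(0)=n_\ini$. In particular $\sup_t|\widehat{n^\eps}-\widehat n|\to0$ for each $\xi$. In \eqref{Fourier}, the region $|\xi|\leq L$ is then handled by dominated convergence, and the region $|\xi|>L$ contributes at most $C/L^2$. This proves \eqref{ConvE}.

\paragraph*{Step 2: Passing to the limit.}
By \eqref{NProp}, \eqref{Weak} and Corollary \ref{LayerL1}, $N[g^\eps(t)]$ is bounded in $L^2$ and converges weakly to $n(t)$ for every $t\in[0,T]$. By \eqref{ConvE}, $U^\eps-U[n]\to0$ in $L^\infty(0,T;L^2)$. By \eqref{Rem} with $\phi=0$ and Corollary \ref{Micro}, $\int_0^T|\calR(g^\eps,\psi)|\dd t\leq C_\psi\sqrt\eps$. We can thus pass to the limit in \eqref{GCeq}, integrated in time, and $n$ is a weak solution of \eqref{Lim}.

\paragraph*{Step 3: Strong convergence.}
By Proposition \ref{PropLim}, the set $\{an(t):0\leq t\leq T\}$ is compact in $L^2$. So the last term in \eqref{Strong} tends to $0$ uniformly in $t$, by \eqref{Weak}. As $n[r^\eps]=n^\eps-n[g^\eps]$ is bounded in $L^4$, we have $\|n[r^\eps]\|_2\leq C\|r^\eps\|_1^{1/3}$. Splitting the integral at $|x|=L$, using the first moments and optimizing in $L$, we also find $\|g^\eps-nM\|_1\leq C\|g^\eps-nM\|_{2,5}^{1/2}$. Therefore
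\[
\|f^\eps(t)-n(t)M\|_1\leq o(1)+C\|r^\eps(t)\|_1^{1/12},
\]
and \eqref{Convf} follows from Corollary \ref{LayerL1}, with $\kappa=\kappa_1/12$. If $n_\ini\in L^\infty$, Proposition \ref{PropLim} shows that $n$ is bounded and does not depend on the subsequence.
\end{proof}

\begin{proof}[ (of Corollary \ref{Entropy})]
By the Csisz\'ar-Kullback inequality, $\|f^\eps_\ini-n^\eps_\ini M\|_1\to0$. So \eqref{Convf} gives $f^\eps\to nM$ and $n^\eps\to n$ in $L^\infty(0,T;L^1)$. The functional $\int n\ln n$ is uniformly continuous for the $L^1$ distance on sets where the mass, the $L^2$ norm and the first moment are bounded. With \eqref{ConvE} we get $\mathcal E[n^\eps(t)]\to\mathcal E[n(t)]=\mathcal E[n_\ini]$, uniformly in $t$. We conclude by \eqref{Free}, which can be written
\[
\mathcal H^\eps(t)+\frac1\eps\int_0^t\!\!\iint\frac{|\nabla_vf^\eps+vf^\eps|^2}{f^\eps}\dd t'=\mathcal H^\eps(0)+\mathcal E[n^\eps_\ini]-\mathcal E[n^\eps(t)].
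\]
\end{proof}

\begin{proof}[ (of Theorem \ref{Rates})]
The constants may now depend on the bounds assumed in each statement. Let $N=N[f^\eps]$, $U=U[n]$, and define
\[
-\nabla\psi=E^\eps-E+\nabla\Delta^{-1}\Div P[f^\eps],\qquad y=\|\nabla\psi\|_2^2,\qquad m=\|f^\eps-n^\eps M\|_{2,5}.
\]
Then $-\Delta\psi=N-n$. By \eqref{Bounds}, \eqref{NProp} and \eqref{Fourier},
\begin{equation}\label{PsiE}
\|\nabla\psi+E^\eps-E\|_{L^2\cap L^4}\leq C\eps,\qquad\|N\|_4+\|\nabla\psi\|_{H^1}+\|\nabla^2\psi\|_p+\|\nabla\psi\|_\infty\leq C.
\end{equation}
By Proposition \ref{GC} and \eqref{Lim}, $\partial_t\nabla\psi\in L^\infty(0,T;H^{-1})$. So $y$ is absolutely continuous, and
\[
\frac12y'=\int Na\,\pp(E^\eps-E)\cdot\nabla\psi-\int\Delta\psi\;U\cdot\nabla\psi+\calR(f^\eps,\psi).
\]
In the first integral we may replace $E^\eps-E$ by $E^\eps-E+\nabla\psi$. By \eqref{PsiE} and \eqref{Stress},
\begin{equation}\label{yIneq}
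y'\leq C\eps\sqrt y+2\int|\nabla U||\nabla\psi|^2+2|\calR(f^\eps,\psi)|,\qquad y(0)\leq C(\delta_\eps^2+\eps^2).
\end{equation}

\paragraph*{Step 1: Proof of (i) and (ii).}
By \eqref{Rem} with $\phi=0$, $|\calR|\leq C(y+m^2+\eps)$. By Corollary \ref{Micro}, $\int_0^Tm^2\dd t\leq C\eps$. Using \eqref{Yudo} we obtain
\[
y(t)\leq Y(t):=C(\delta_\eps^2+\eps)+C\int_0^t\omega(y)\dd t'.
\]
The function $\omega$ is nondecreasing and $Y$ is bounded. Hence $Y'\leq CY\ln(K/Y)$ for some constant $K\geq e\max(1,\sup Y)$, which gives $Y(t)\leq K\,Y(0)^{\exp(-Ct)}$. With \eqref{PsiE}, this is (i). Under the assumption of (ii), we replace \eqref{Yudo} by $\int|\nabla U||\nabla\psi|^2\leq C(1+\|\nabla E\|_\infty)y$ and use Gronwall's lemma.

\paragraph*{Step 2: Proof of (iii).}
Let $X=\|f^\eps-nM\|_{2,5}$ and $\phi=\eta_{\sqrt\eps}*n$. By \eqref{Besov},
\[
\|n-\phi\|_2\leq C\eps^{s/2},\qquad\|\phi\|_{H^1}\leq C\eps^{(s-1)/2}.
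\]
Writing $an=a(n-\phi)+a\phi$ and $n^\eps-n=\Div(E^\eps-E)$, we get
\[
\Big|\int an(n-n^\eps)\Big|\leq C\eps^{s/2}X+C\eps^{(s-1)/2}(\sqrt y+\eps).
\]
The assumption on the data gives $\|n^\eps_\ini-n_\ini\|_2+\|r^\eps_\ini\|_{2,5}\leq C\eps^s$. We apply Lemma \ref{LemStrong} to $g^\eps$ and Corollary \ref{Micro} to $r^\eps$. By Young's inequality we find
\begin{equation}\label{Xm}
\eps X(t)^2+\int_0^tm^2\dd t'\leq C\big(\eps^{1+s}+y(t)\big).
\end{equation}
Next, $N-n=N[f^\eps-\phi M]+(N[\phi M]-\phi)+(\phi-n)$. So \eqref{NProp} gives $\|\nabla^2\psi\|_2=\|N-n\|_2\leq C(X+\eps^{s/2})$. We now use \eqref{Rem} with this $\phi$, and then \eqref{Xm}:
\begin{align*}
|\calR(f^\eps,\psi)|&\leq C(m+\eps^{(1+s)/2})\sqrt y+C\eps(X+\eps^{s/2})(\sqrt y+X+\eps^{s/2})\\
&\leq Cm\sqrt y+C(y+\eps^{1+s}).
\end{align*}
Integrating \eqref{yIneq} we obtain, for any $\theta\in\,]0,1]$,
\[
y(t)\leq C\eps^{1+s}+\theta\int_0^tm^2\dd t'+C\int_0^t\big(\theta^{-1}+\|\nabla E\|_\infty\big)y\dd t'.
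\]
For $\theta$ small, the second term is absorbed thanks to \eqref{Xm}. Gronwall's lemma gives $y\leq C\eps^{1+s}$, and then $X^2\leq C\eps^s$ by \eqref{Xm}.

\paragraph*{Step 3: Proof of (iv).}
Take $b=1$, $D=n_\ini$ and $f^\eps_\ini=n_\ini M$, so that $n=n_\ini$ and $E=0$. We choose $n_\ini\geq0$ bounded, compactly supported, satisfying \eqref{Besov} and
\begin{equation}\label{Exact}
\|\nabla\eta_\delta*n_\ini\|_2\geq c\,\delta^{s-1}\qquad\text{for small }\delta.
\end{equation}
For $s=1$, any nonzero $\chi_0\geq0$ in $C_c^\infty$ will do. For $s<1$ we take the $C^s$ function $\chi_0(x)\sum_{i\geq1}2^{-is}(1+\cos2^ix_1)$. On the unit ball centered at $(2^i,0)$, its Fourier transform is $2^{-is-1}\widehat{\chi_0}(\xi-(2^i,0))+O(2^{-2i})$. This gives \eqref{Exact} if we choose $i$ such that $2^i\delta$ is comparable to a small constant.

Let $\mathcal Bv=(\eps v+\pp v)/(1+\eps^2)$, $Z^*=x+\eps\mathcal Bv$ and $\nu=\eps/(1+\eps^2)$. Since $\mathcal B(\pp v-\eps v)=-v$ and $\mathcal B\,{}^t\mathcal B=(1+\eps^2)^{-1}I$, we have exactly
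\[
\calA[\varphi(Z^*)]=\mathcal BE^\eps\cdot\nabla\varphi(Z^*)+\nu\Delta\varphi(Z^*).
\]
Put $I_\varphi(t)=\iint(f^\eps(t)-n_\ini M)\varphi(Z^*)$. Then $I_\varphi(0)=0$, and by \eqref{Dual}
\begin{equation}\label{Low}
\nu T\iint n_\ini M\,\Delta\varphi(Z^*)=I_\varphi(T)-\nu\int_0^TI_{\Delta\varphi}\dd t-\int_0^T\!\!\iint f^\eps\,\mathcal BE^\eps\cdot\nabla\varphi(Z^*)\dd t.
\end{equation}
Let $Q=\sup_{[0,T]}\|E^\eps\|_2$. By (iii), $X\leq C\eps^{s/2}$. Comparing $\varphi(Z^*)$ with $\varphi(x)$, and writing $f^\eps=n_\ini M+(f^\eps-n_\ini M)$ in the last integral, we get
\begin{gather*}
|I_\varphi|\leq(Q+C\eps^{1+s/2})\|\nabla\varphi\|_2,\\
\Big|\iint f^\eps\,\mathcal BE^\eps\cdot\nabla\varphi(Z^*)\Big|\leq CQ\big(\|\nabla\varphi\|_2+\eps^{s/2}\|\nabla\varphi\|_\infty\big).
\end{gather*}
We choose $\varphi=-\eta_{\sqrt\eps}*\phi$, with $\phi=\eta_{\sqrt\eps}*n_\ini$ as before, and we put $\lambda_\eps=\eps^{(s-1)/2}$. By \eqref{Besov} and the boundedness of $n_\ini$, the quantities $\|\nabla\varphi\|_2$, $\eps\|\nabla\Delta\varphi\|_2$, $\eps^{s/2}\|\nabla\varphi\|_\infty$, $\|\nabla\phi\|_2$ and $\sqrt\eps\|\nabla^2\phi\|_2$ are at most $C\lambda_\eps$. So the right-hand side of \eqref{Low} is at most $C(Q+\eps^{1+s/2})\lambda_\eps$. On the other hand, by \eqref{Exact},
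\[
\iint n_\ini M\,\Delta\varphi(Z^*)=\iint M(v)\,\nabla\phi(x)\cdot\nabla\phi(x+\eps\mathcal Bv)\geq(c^2-C\sqrt\eps)\lambda_\eps^2.
\]
Hence $Q\geq c'\eps\lambda_\eps-C\eps^{1+s/2}$ with $c'>0$. Since $\eps\lambda_\eps=\eps^{(1+s)/2}$, this proves (iv).
\end{proof}

\paragraph*{Appendix A. Weighted estimates for the linear equation.}
Here $\eps$ is fixed and the constants may depend on it. Let $g$ be a solution of $\calP g=0$ or one of the functions in \eqref{Split}, and let $S=\calP g$. By Proposition \ref{Linear}, $g$ and $S$ are bounded, $\jv^2g\in L^\infty(0,T;L^1)$ and $\nabla_vg\in L^2$.

\emph{Chain rule.} The coefficients $v$ and $b\pp v$ are locally Lipschitz, and $E^\eps\cdot\nabla_vg\in L^2$. Mollifying in $(x,v)$ and using the commutator lemma \cite[Lemma II.1]{DL}, we obtain for $\beta\in C^2$
\[
\calP\beta(g)=\beta'(g)S-\beta''(g)|\nabla_vg|^2+2\big(g\beta'(g)-\beta(g)\big)
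\]
in the sense of distributions. The function $\mu$ is positive, smooth in $v$ and locally Lipschitz in $(t,x)$. So $h=g/\mu$ solves an equation of the same type, with lower order terms in $L^2_{\rm loc}$, and the same argument gives \eqref{ChainMu}. By approximation, $\beta$ may also be $C^1$ and piecewise $C^2$.

\emph{Polynomial weights.} We take $\beta(g)=|g|^q$ and test against $\varphi_L=(\jv^{-2}+L^{-2})^{-lq/2}$. This weight is bounded and radial, and $\jv|\nabla\varphi_L|+|\Delta\varphi_L|\leq C\varphi_L$ uniformly in $L$. Radial cut-offs at infinity give no contribution, since $\jv|g|^q$ is integrable. Gronwall's lemma and the limit $L\to\infty$ yield
\[
\|g(t)\|_{q,l}\leq C\|g(0)\|_{q,l}+C\int_0^t\|S\|_{q,l}\dd t',
\]
where the absorption term of $g_1$ can be dropped. If $g_\ini$ has compact support in $v$, all these norms are bounded. Then the computation for $g_1$ in Lemma \ref{LemSplit} is legitimate, and the norms are continuous in time by interpolation with $C([0,T];L^2)$. Both facts extend to general data by truncation in $v$ and the above estimate.

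\emph{Gaussian weights.} In Lemma \ref{LemGauss} we first use the function $\beta_K\in C^1$ which equals $|h|^q$ for $|h|\leq K$ and is affine for $h\geq K$ and for $h\leq-K$. Then $\mu\beta_K(h)$ and $\mu|\beta_K-h\beta_K'|$ are at most $C_K|g|$, while $|\calP\mu|\leq C\jv^2\mu$. So \eqref{ChainMu} can be integrated, and the dissipation is finite. The proof of the lemma applies with $H=\min(|h|,K)^{q/2}$, because $H^2\leq\beta_K(h)$ and $|\beta_K'|\leq q\beta_K^{1-1/q}$. In our applications, Gronwall's lemma then bounds $\iint\mu\beta_K(h)$ independently of $K$. Letting $K\to\infty$ gives \eqref{Gauss}, integrated between any two times.

\begin{thebibliography}{99}\small
\bibitem{AD} H. Abidi, R. Danchin, Optimal bounds for the inviscid limit of Navier-Stokes equations, Asymptot. Anal. 38 (2004), 35--46.
\bibitem{BIR} I. Ben-Porat, M. Iacobelli, A. Rege, Derivation of Yudovich solutions of incompressible Euler from the Vlasov-Poisson system, arXiv:2403.14080.
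\bibitem{Bla} A. Blaustein, Diffusive limit of the Vlasov-Poisson-Fokker-Planck model: quantitative and strong convergence results, arXiv:2210.10396.
\bibitem{BV} M. Bostan, A.-T. Vu, Asymptotic behavior of the two-dimensional Vlasov-Poisson-Fokker-Planck equation with a strong external magnetic field, Kinet. Relat. Models 18 (2025), 101--147. Statements and numbering refer to arXiv:2303.15009.
\bibitem{BV3} M. Bostan, A.-T. Vu, Long time behavior for collisional strongly magnetized plasma in three space dimensions, arXiv:2303.16669.
\bibitem{Bre} Y. Brenier, Convergence of the Vlasov-Poisson system to the incompressible Euler equations, Comm. Partial Differential Equations 25 (2000), 737--754.
\bibitem{Che} J.-Y. Chemin, A remark on the inviscid limit for two-dimensional incompressible fluids, Comm. Partial Differential Equations 21 (1996), 1771--1779.
\bibitem{CCS} G. Ciampa, G. Crippa, S. Spirito, Strong convergence of the vorticity for the 2D Euler equations in the inviscid limit, Arch. Ration. Mech. Anal. 240 (2021), 295--326.
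\bibitem{CW} P. Constantin, J. Wu, Inviscid limit for vortex patches, Nonlinearity 8 (1995), 735--742.
\bibitem{Deg} P. Degond, Global existence of smooth solutions for the Vlasov-Fokker-Planck equation in 1 and 2 space dimensions, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 519--542.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, Trans. Amer. Math. Soc. 367 (2015), 3807--3828.
\bibitem{FR} F. Filbet, L. M. Rodrigues, Asymptotics of the three dimensional Vlasov equation in the large magnetic field limit, arXiv:1811.09087.
\bibitem{GSR} F. Golse, L. Saint-Raymond, The Vlasov-Poisson system with strong magnetic field, J. Math. Pures Appl. 78 (1999), 791--817.
\bibitem{GMM} M. P. Gualdani, S. Mischler, C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, M\'em. Soc. Math. Fr. 153 (2017).
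\bibitem{HR} M. Herda, L. M. Rodrigues, Anisotropic Boltzmann-Gibbs dynamics of strongly magnetized Vlasov-Fokker-Planck equations, arXiv:1610.05138.
\bibitem{Kar} Z. Karaki, Trend to the equilibrium for the Fokker-Planck system with a strong external magnetic field, arXiv:1901.03499.
\bibitem{Mas} N. Masmoudi, Remarks about the inviscid limit of the Navier-Stokes system, Comm. Math. Phys. 270 (2007), 777--788.
\bibitem{Miot} E. Miot, On the gyrokinetic limit for the two-dimensional Vlasov-Poisson system, arXiv:1603.04502.
\bibitem{PS} F. Poupaud, J. Soler, Parabolic limit and stability of the Vlasov-Fokker-Planck system, Math. Models Methods Appl. Sci. 10 (2000), 1027--1045.
\bibitem{SR} L. Saint-Raymond, Control of large velocities in the two-dimensional gyrokinetic approximation, J. Math. Pures Appl. 81 (2002), 379--399.
\bibitem{Vu} A.-T. Vu, Long time behavior of the Vlasov-Maxwell-Fokker-Planck system with a strong external magnetic field, arXiv:2508.12231.
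\bibitem{Yud} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.
\end{thebibliography}

\end{document}
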